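\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{The Optimal Delay of Distributed Inference Over Directed Fading Networks Is Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of $N$ nodes, $M$ of which measure an unknown scalar in unit-variance noise, communicates under a power limit over fading channels with interference. Its links are directed, vary in an unknown way, and are jointly strongly connected over each frame of $B$ slots. We determine how closely such a network can follow a fusion center. Up to logarithmic factors that do not depend on time, the best possible delay is $MNB$ slots. After that time the minimax mean square error is $1/(Mt)+\widetilde\Theta(NB/t^2)$, and no protocol gets within a constant factor of the centralized error much earlier. The upper bound is attained by an anonymous protocol that needs neither balanced links nor mean channel gains, and that tolerates intermittent measurements and analog relays. The lower bound holds for all protocols, even with coding, unlimited memory, node labels and exact channel statistics. The same method shows that average consensus to accuracy $\epsilon$ takes $\widetilde\Theta(NB\min\{N,\epsilon^{-2}\})$ slots. In the worst case, therefore, no form of in-network fusion does substantially better than flooding the local statistics one at a time.
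\end{abstract}

\section{Introduction}
The nodes of a sensor network cooperate so that each can estimate a parameter about as well as a fusion center that sees every measurement. Over a wireless medium, simultaneous transmissions add up, gains fade, receivers add noise, and a link may work in one direction only. Two questions arise. Can the accuracy of the fusion center still be reached? If so, how long does it take?

Zhu, Soh and Xie \cite{ZSX} put these impairments into one model, together with relays and intermittent measurements. They analyzed a consensus+innovations recursion in the style of \cite{KMR}. They proved that it is asymptotically unbiased, and that it is consistent under an additional eigenvalue condition on the symmetrized Laplacians. Their recursion needs the exact mean channel gains, and they give no rate or comparison theorem with the fusion center.

Stronger guarantees are known when some impairments are absent. With noiseless links, centralized efficiency is attainable on random undirected graphs \cite{KMP}. Time-varying directed graphs with noiseless links are treated in \cite{NOU} using out-degrees and in \cite{LSY} using node labels. For superposed fading signals, the protocol of \cite{MSR} reaches a weighted average. Those of \cite{Mic,DCL} reach the exact average when the channel statistics are reciprocal.

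Much less is known about lower bounds. The quadratic bound of Olshevsky and Tsitsiklis \cite{OT} concerns smooth averaging rules that store one number. The bounds of \cite{ASD,XR} cover arbitrary algorithms on a given network of noisy channels, in terms of its cuts and diameter. The closest results come from distributed computing. Kuhn and Oshman \cite{KO} showed that approximate counting in unknown directed networks with $b$-bit messages takes $\Omega(\min\{N,\epsilon^{-2}\}/b)$ rounds. This bound is at most linear in $N$. Czumaj and Davies \cite{CD} showed that broadcasting $k$ bits in a noiseless directed beeping network of diameter $D$ takes $\Omega(Dk/\log D)$ rounds. An estimate has only logarithmically many significant bits, so this too gives no substantially superlinear bound for inference.

In this paper we answer both questions, up to logarithmic factors and over all protocols. Let $R^*(t)$ be the minimax mean square error at time $t$ for a parameter in $[-A,A]$, and put $\Lambda=\log(2NBA)$. Our main result, Theorem~\ref{thm:main}, states that for large $N$ and all $t\ge CMNB\Lambda^4$,
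\begin{equation}\label{eq:main}
\frac{1}{Mt}+\frac{c\,NB}{t^2\log^3N}\;\le\;R^*(t)\;\le\;\frac{1}{Mt}+\frac{C\,NB\Lambda^4}{t^2}.
\end{equation}
Thus the network behaves like a fusion center that is about $MNB$ slots late. The same quantity gives the time needed to come within any fixed factor of the centralized error. It is quadratic in the network size when a constant fraction of the nodes carry sensors.

The lower bound comes from showing that two obstructions multiply. First, a chain of $L$ nodes with backward interference carries only about $1/L$ nats per use. This is a version, for analog fading channels, of the obstruction in \cite{CD}. Second, collectors that hear unknown overlapping sets of sensors must send about $M$ nats to avoid counting measurements twice. This is a version, for Fisher information, of the obstruction in \cite{KO}.

Section~\ref{sec:model} gives the model and Section~\ref{sec:alg} the algorithm. Section~\ref{sec:perf} states the upper and lower bounds. Section~\ref{sec:design} treats design without prior knowledge, and average consensus. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

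\emph{Notation:} Logarithms are natural. We write $\|X\|=(\E X^2)^{1/2}$, $D(\cdot\|\cdot)$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. The positive constants $c,C$ may change from line to line. They depend only on the power limit and on the channel constants or fading law introduced below.

\section{Models and preliminaries}\label{sec:model}
There are $N\ge2$ nodes, and nodes $1,\dots,M$ carry sensors, where $1\le M\le N$. The unknown parameter is $\theta\in[-A,A]$, with $A\ge1$. In slot $t=1,2,\dots$, sensor $i$ obtains
\[
y_i(t)=\theta+w_i(t)
\]
if $\chi_i(t)=1$, and nothing if $\chi_i(t)=0$. Let $n(t)=\sum_{s\le t}\sum_i\chi_i(s)$ be the total number of measurements up to time $t$.

\emph{Graph description:} The links in slot $t$ form a directed graph, in which $\mathcal N_i(t)$ is the set of in-neighbors of node $i$. The slots $(f-1)B+1,\dots,fB$ form \emph{frame} $f$.

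\emph{Multi-access scheme with fading:} Node $j$ transmits a real number $s_j(t)$, and node $i$ receives
\begin{equation}\label{eq:channel}
u_i(t)=\sum_{j\in\mathcal N_i(t)}h_{ij}(t)s_j(t)+v_i(t).
\end{equation}
Here $v_i(t)$ is the total noise at the receiver. The gains $h_{ij}(t)$ are not observed.

\emph{Protocols:} The signal $s_i(t)$ may be any measurable function of the measurements and in-neighbor sets of node $i$ up to slot $t$, its receptions before slot $t$, and an independent random seed shared by all nodes. The estimate $x_i(t)$ may also use $u_i(t)$. These functions may depend on $i,t,M,N,B,A$ and the channel law. As in \cite{ZSX}, power is measured in expectation. We require
\begin{equation}\label{eq:power}
\E\,s_i(t)^2\le P
\end{equation}
for all $i,t,\theta$ and all graph sequences satisfying Assumption 1.

\emph{Assumption 1:} The graph sequence is deterministic, and the union of the graphs in each frame is strongly connected.

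\emph{Assumption 2:} The pattern $\chi$ is deterministic and otherwise arbitrary. The $w_i(t)$ are independent with mean $0$ and variance $1$.

\emph{Assumption 3:} The arrays $(h(t),v(t))$ are independent across slots and independent of $w$. There are constants $h_0,p_0,\nu>0$ such that $\PP\{|h_{ij}(t)|\ge h_0\}\ge p_0$ for $j\in\mathcal N_i(t)$, and $\PP\{|v_i(t)|\ge x\}\le2e^{-x/\nu}$ for $x>0$.

The lower bound is proved in the following special case of Assumptions 2 and 3.

\emph{Assumption 4:} All sensors measure in every slot. All $w_i(t),v_i(t),h_{ij}(t)$ are independent, and the noises are standard Gaussian. The gains have a common law with finite variance, which dominates a positive multiple of Lebesgue measure on some interval.

Under Assumption 4 we define
\[
R^*(t)=\inf_{\text{protocols}}\ \sup_{\theta,\ \text{graph sequences}}\ \max_i\ \E\,(x_i(t)-\theta)^2 .
\]
For comparison, the sample mean at a fusion center has error $1/n(t)=1/(Mt)$.

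\begin{remark}
Assumption 4 covers Rayleigh, Rice and Nakagami envelopes and Gaussian gains. Independent link failures correspond to an atom of the gain at zero. The analog relays of \cite{ZSX} are treated as part of the channel. A relay $k$ with amplification $\alpha_k$ adds $\alpha_kh_{ik}h_{kj}$ to the gain from $j$ to $i$, and $\alpha_kh_{ik}v_k$ to the noise at $i$. Assumptions 1 and 3 then refer to the resulting links. Assumption 3 allows dependence within a slot, and it holds for such links when the gains are Rayleigh, the noise is Gaussian and the $\alpha_k>0$ are fixed.
\end{remark}

\section{Distributed flooding-based estimation algorithm}\label{sec:alg}
The algorithm uses two known ideas: rare strong pulses, or flash signaling \cite{Ver}, and bitwise search for a maximum by repeated flooding \cite{BGI}. The nodes use a common clock, private coins, and the numbers $M,N,B,A,P,h_0,p_0,\nu$. They use no labels and know nothing about their neighbors.

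\subsection{Flooding one bit}
A \emph{flood} with amplitude $\alpha$ and threshold $\zeta$ occupies $F$ prescribed slots, which need not be consecutive. Each node starts on or off. Put $q=\min\{1/2,P/\alpha^2\}$. In each slot, a node that is on transmits $\alpha$ with probability $q$ and is otherwise silent. A node that is off is silent, and turns on permanently if $|u_i(t)|\ge\zeta$. Hence \eqref{eq:power} always holds. The flood \emph{succeeds} if the final state of every node is the logical OR of the initial states.

\begin{lemma}\label{lem:flood}
Let Assumptions 1 and 3 hold, and let $\zeta\le\alpha h_0/2$. If the $F$ slots contain at least $\mu/(p_0q)$ whole frames, where $\mu\ge2N$, then the flood fails with probability at most
\[
2NFe^{-\zeta/\nu}+e^{-\mu/8}.
\]
In particular, for each $\lambda\ge\log(2NB)$ there is a flood that uses at most $CN\lambda^3$ frames and fails with probability at most $e^{-\lambda}$.
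\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:flood}.
\end{IEEEproof}

\subsection{Listing words}
Suppose that some nodes hold distinct nonzero $b$-bit words. The largest is found with $b$ floods, starting from the most significant bit. Initially all holders compete. In each flood, the competitors whose current bit is $1$ start on. If the result is $1$, those whose bit is $0$ withdraw. The $b$ results spell the largest word at every node, or zero if there are no holders. The holder of that word then retires. By repetition, $rb$ successful floods \emph{list} the $r$ largest words.

\subsection{The estimator}
Recent measurements must be delivered quickly, whereas older ones must be delivered with increasing reliability. We therefore use several time scales. For a sufficiently large constant $C_0\ge1000$, put
\[
\ell_0=\lceil C_0MN\Lambda^4\rceil,\qquad \ell_k=4^k\ell_0,\qquad \Gamma_k=\lceil A\rceil NB\ell_k .
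\]
For $k\ge1$, divide time into consecutive \emph{level-$k$ blocks} of $\ell_k$ frames. Frame $f$ is reserved for level $k$ if $f$ is an odd multiple of $2^{k-1}$. Each level-$k$ block $I$ is reported during the next level-$k$ block, in the frames reserved for level $k$. With $\Gamma=\Gamma_k$, the report proceeds as follows.
\begin{enumerate}
\item Sensor $j$ computes the number $n_j$ and the sum $Y_j$ of its measurements in $I$. It clips $Y_j$ to $[-\Gamma^4,\Gamma^4]$ and rounds the result randomly, without bias, to an adjacent point $\tilde Y_j$ of $\Gamma^{-1}\mathbb Z$.
\item It forms a word from a fresh uniform tag in $\{1,\dots,\Gamma^{23}\}$ and the pair $(n_j,\tilde Y_j)$. The network lists $M$ words, using floods with $\lambda=24\log\Gamma$.
\item Each node adds up the pairs in the nonzero words it has decoded. It clips the totals to $[0,\Gamma]$ and $[-\Gamma^5,\Gamma^5]$, and calls them $\hat n_I$ and $\hat Y_I$.
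\end{enumerate}
At time $t$, put $f=\lfloor t/B\rfloor$ and $f_k=\ell_k\max\{\lfloor f/\ell_k\rfloor-1,0\}$. Let $\mathcal I_t$ consist, for all $k\ge1$, of the level-$k$ blocks within frames $f_{k+1}+1,\dots,f_k$. All these blocks have already been reported. Node $i$ outputs
\begin{equation}\label{eq:est}
x_i(t)=\frac{\sum_{I\in\mathcal I_t}\hat Y_I}{\sum_{I\in\mathcal I_t}\hat n_I},
\end{equation}
or $0$ if the denominator vanishes.

\section{Performance of the algorithm and fundamental limits}\label{sec:perf}
\subsection{Upper bound: Efficiency with bounded delay}
\begin{theorem}\label{thm:upper}
Let Assumptions 1--3 hold, and put $\Delta=8B\ell_0\le CMNB\Lambda^4$. For every node $i$ and every $t$ with $n(t-\Delta)\ge1$, the estimate \eqref{eq:est} satisfies
\[
\E\,(x_i(t)-\theta)^2\le\frac1{n(t-\Delta)}+\frac1{n(t-\Delta)^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The reports of different blocks are independent, and their errors are summable over the levels. This is why $\Delta$ does not grow with $t$. Since $n(t-\Delta)\ge n(t)-M\Delta$, every node is consistent and asymptotically as accurate as the centralized sample mean whenever $n(t)\to\infty$.

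\subsection{Lower bound: All protocols}
\begin{theorem}\label{thm:lower}
Let Assumptions 1 and 4 hold, and put $T_0=MNB/\log^3N$. For all integers $B\le\tau\le t$,
\[
R^*(t)\ge\Bigl[M(t-\tau)+CM\tau\,(\tau/T_0)^{1/5}+\pi^2/A^2\Bigr]^{-1}.
\]
\end{theorem}

In words, when $\tau\ll T_0$, almost all the information gathered in the last $\tau$ slots is unusable at some node. The proof is in Appendix~\ref{app:lower}. It rests on two lemmas and a network that combines them.

The first lemma concerns a chain in which node $r$ hears its predecessor and all later nodes. Even if the later signals are known, their fading cannot be subtracted. A related mechanism governs noncoherent networks at high signal-to-noise ratio \cite{Lap}.

\begin{lemma}\label{lem:chain}
Let $2\le L\le N$, and let $s_1,\dots,s_L$ be arbitrarily dependent with $\E s_j^2\le P$. Let $v,h_1,\dots,h_L$ be as in Assumption 4 and independent of $s$. Let $p_r$ be the conditional density, given $s$, of
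\[
h_{r-1}s_{r-1}+\sum_{j>r}h_js_j+v .
\]
There are densities $q_r$, depending only on $(s_j)_{j>r}$, such that $\sum_{r=2}^L\E\,D(p_r\|q_r)\le C\log^2N$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:chain}.
\end{IEEEproof}

The second lemma concerns random signs, each known to one or both of two parties. A zero means that the party does not know the sign. On the six possible pairs, define
\[
\phi(\varepsilon,0)=\phi(0,\varepsilon)=\varepsilon,\qquad \phi(\varepsilon,\varepsilon)=-\varepsilon\qquad(\varepsilon=\pm1).
\]

\begin{lemma}\label{lem:overlap}
Let $(a_j,b_j)$, $1\le j\le n$, be independent and uniform on these six pairs. Suppose that, given $(a,b)$, the random vector $\Pi$ has a positive density of the form $z\mapsto f(a,z)g(b,z)$. For real numbers $\xi_j$, put $H=\sum_j\xi_j\phi(a_j,b_j)$. Then
\[
\|\E[H\mid\Pi]\|^2\le576\,\max_j\xi_j^2\; I(a,b;\Pi).
\]
\end{lemma}
\begin{IEEEproof}
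See Appendix~\ref{app:overlap}.
\end{IEEEproof}

This is an inequality of Gap-Hamming type. Close relatives are the bound for estimating correlations in \cite{HLPS} and the direct-sum theorem for an observer's variance in \cite{SY}. We prove the needed form directly, using the conditioning device of \cite{BBCR}.

We now build the network. Fix $d\ge1$ and $L\ge2$, and put $m=2^d$. The \emph{backbone} consists of a sink and, for each $\gamma\in\{0,1\}^d$, a chain of nodes $(\gamma,1),\dots,(\gamma,L)$. Among the other nodes choose $n$ disjoint nonempty \emph{groups}, and call the rest \emph{spare}. Group $j$ has an address $\omega_j$, which is a binary string of length $|\omega_j|\le d$. The graph $G(\omega)$ has links
\begin{itemize}
\item from $(\gamma,r)$ to $(\gamma,r+1)$ if $r<L$, and to every $(\gamma,r')$ with $r'<r$;
\item from every node of group $j$ to $(\gamma,1)$, whenever $\omega_j$ is a prefix of $\gamma$;
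\item from every $(\gamma,L)$ and every spare node to the sink;
\item from the sink to every $(\gamma,1)$ and every node outside the backbone.
\end{itemize}
This graph is strongly connected for every $\omega$.

Fix $t_0\ge0$. Slots congruent to $t_0$ modulo $B$ are \emph{active}, and other slots have no links. Active slots up to $t_0$ use the graph in which all addresses are empty. Later active slots use $G(\omega)$, where the $\omega_j$ are drawn once, independently and uniformly from the $2m-1$ addresses. Every realization satisfies Assumption 1.

\begin{proposition}\label{prop:network}
Consider this network with the channel of Assumption 4. Let $X_1,\dots,X_n$ be i.i.d., either standard Gaussian or uniform on $\{\pm1\}$, and put $S=\sum_jX_j$. Suppose that the nodes' data up to slot $t_0+\tau$ are functions of $X$ and a random vector $U_0$, and that $X_j$ enters only the data of group $j$ after slot $t_0$. Suppose also that $X$, $U_0$, $\omega$, the seed and the channel are independent. Then, for every protocol obeying \eqref{eq:power}, there is a $\sigma$-field $\mathcal S$ that determines $U_0$ and the sink's output at time $t_0+\tau$, and satisfies
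\begin{equation}\label{eq:network}
\|\E[S\mid\mathcal S]\|^2\le C\Bigl(\frac{d^2n}{m}+\frac{d^4m\,\tau\log^3N}{LB}\Bigr).
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:network}.
\end{IEEEproof}

\subsection{The optimal delay}
For $\rho>1$, let $T_\rho$ be the least $T$ such that $R^*(t)\le\rho/(Mt)$ for all $t\ge T$.

\begin{theorem}\label{thm:main}
Let Assumptions 1 and 4 hold.
\begin{enumerate}
\item[i)] If $N\ge C$ and $t\ge CMNB\Lambda^4$, then \eqref{eq:main} holds.
\item[ii)] For each $\rho>1$ and all sufficiently large $N$,
\[
\frac{c}{\rho^5}\,\frac{MNB}{\log^3N}\le T_\rho\le\frac{C\rho}{\rho-1}\,MNB\Lambda^4 .
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For $t\ge2\Delta$, Theorem~\ref{thm:upper} gives $R^*(t)\le1/(Mt)+2\Delta/(Mt^2)+4/t^2$. This proves both upper bounds.

For i), apply Theorem~\ref{thm:lower} with $\tau=\lfloor cT_0\rfloor$. If $c$ is small and $N$ is large, then $B\le\tau\le t$, and each of the last two terms in the bracket is at most $M\tau/4$. Hence
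\[
R^*(t)\ge\frac1{M(t-\tau/2)}\ge\frac1{Mt}+\frac{\tau}{2Mt^2}.
\]
For ii), take $t=\tau=\lfloor c\rho^{-5}T_0\rfloor$. For small $c$ and large $N$, each of those terms is at most $Mt/(3\rho)$. Thus $R^*(t)>\rho/(Mt)$, and $T_\rho>t$.
\end{IEEEproof}

\subsection{Discussion}
Theorem~\ref{thm:main} is a worst-case statement over the graphs allowed by Assumption 1. The hard networks have large in-degrees, and their nodes are not told their out-degrees. Rapid switching is not needed: for $B=1$, the hard network in part ii) is a fixed graph.

Compared with \cite{ZSX}, Theorem~\ref{thm:upper} removes the eigenvalue condition and the knowledge of mean gains, and it attains the centralized error. It does so with a different algorithm, and it assumes exponential tails for the receiver noise where \cite{ZSX} assumes finite variance. It also uses prior bounds on the network and the channel. We next show that these bounds are not needed for efficiency.

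\section{Design without prior knowledge, and average consensus}\label{sec:design}
\subsection{A parameter-free design}
\begin{proposition}\label{prop:blind}
There is an anonymous protocol, depending only on $P$ and obeying \eqref{eq:power}, with the following property. Suppose that Assumptions 1--3 hold for some $M,N,B,h_0,p_0,\nu$, and that $\liminf_t n(t)/t>0$. Then, for every $\theta\in\mathbb R$ and every node $i$,
\[
\limsup_{t\to\infty}\ n(t)\,\E\,(x_i(t)-\theta)^2\le1 .
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:blind}.
\end{IEEEproof}

\subsection{The time needed for average consensus}
Suppose instead that each node $i$ starts with a number $z_i\in[-1,1]$. Keep Assumption 1 and the channel of Assumption 4, and require \eqref{eq:power} for every $z$. Let $T_{\rm av}(\epsilon)$ be the least $t$ at which some protocol achieves $\|x_i(t)-N^{-1}\sum_jz_j\|\le\epsilon$ for all nodes, inputs and graph sequences.

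\begin{theorem}\label{thm:avg}
For $N\ge C$ and $0<\epsilon\le1/8$,
\[
\frac{c}{\log^3N}\le\frac{T_{\rm av}(\epsilon)}{NB\min\{N,\epsilon^{-2}\}}\le C\log^4\frac{NB}{\epsilon}.
\]
For $B=1$, the lower bound holds even if the graph is known to be fixed in time.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:avg}.
\end{IEEEproof}

If a fixed graph is known in advance, the nodes can pass partial sums up a spanning tree, one transmitter at a time, and then flood the total. This takes $N\,\mathrm{polylog}(N/\epsilon)$ slots. At accuracy $\epsilon=N^{-1/2}$, not knowing the graph therefore costs a factor of about $N$.

\section{Conclusions}\label{sec:concl}
Joint strong connectivity is enough for a power-limited fading network to match a fusion center. The optimal delay is $MNB$ up to logarithmic factors, and bit-by-bit flooding attains it. We have not determined the logarithmic factors, or the exact order of $R^*(t)$ for $t\ll MNB$. We also do not know whether the quadratic delay persists with symmetric links, bounded degrees or known out-degrees.

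\appendices
\section{Proof of Lemma~\ref{lem:flood}}\label{app:flood}
If all nodes start off, the first node to turn on must receive noise of magnitude at least $\zeta$. This has probability at most $2NFe^{-\zeta/\nu}$.

Suppose now that some node starts on. Condition on the past at the start of a frame in which some node is still off. By Assumption 1, some slot of this frame has a link from a node $j$ that is now on to a node $i$ that is now off. In that slot $u_i=\xi\alpha h_{ij}+W$, where the coin $\xi\in\{0,1\}$ of node $j$ is independent of $(h_{ij},W)$. If $|h_{ij}|\ge h_0$, at least one of $|W|$ and $|W+\alpha h_{ij}|$ is at least $\alpha h_0/2\ge\zeta$. Each value of $\xi$ has probability at least $q$. So a new node turns on during the frame with conditional probability at least $p_0q$.

The failure probability is therefore at most the probability that a binomial variable with mean at least $\mu\ge2N$ is less than $N$. By the Chernoff bound, this is at most $e^{-\mu/8}$.

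For the last assertion, take $\zeta=C_1\lambda$, $\alpha=2\zeta/h_0$ and $\mu=16N\lambda$, with $C_1\ge1$. The flood needs $\lceil\mu/(p_0q)\rceil\le CC_1^2N\lambda^3$ frames. Since $N^2B\lambda^3\le e^{5\lambda}$, it fails with probability at most $CC_1^2e^{(5-C_1/\nu)\lambda}+e^{-4\lambda}$. This is at most $e^{-\lambda}$ for large $C_1$, because $\lambda\ge1$.

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
\textbf{Step 1:} (The schedule) A level-$k$ word has $O(\log\Gamma_k)$ bits, and $\log\Gamma_k\le C(k+\Lambda+\log C_0)$. By Lemma~\ref{lem:flood}, a report takes at most
\[
CMN\log^4\Gamma_k\le C2^kMN\Lambda^4\log^4C_0
\]
frames. There are $2^{-k}\ell_k=2^k\ell_0$ frames available, which is enough for large $C_0$.

The numbers $f_k$ are nonincreasing and eventually zero, and $f-f_k<2\ell_k$. Hence the blocks in $\mathcal I_t$ partition the first $f_1$ frames, there are at most $2\ell_{k+1}/\ell_k=8$ blocks of each level, and $Bf_1>t-\Delta$. Let $n_I$ be the true number of measurements in $I$, and let $\Gamma_I$ be the value of $\Gamma_k$ at its level. With sums taken over $\mathcal I_t$,
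\[
n:=\sum_In_I\ge n(t-\Delta),\qquad \eta:=\sum_I\Gamma_I^{-1}\le\frac1{300}.
\]

\textbf{Step 2:} (One block) Fix $I$ and write $\Gamma=\Gamma_I$. We have $M\le\Gamma$ and $An_I\le\Gamma$. Clipping does not increase the distance of $Y_j$ from $\theta n_j$. It changes the mean by at most $\E Y_j^2/(4\Gamma^4)\le\Gamma^{-2}$. Rounding preserves the mean and adds at most $\Gamma^{-2}$ to the variance. By independence across sensors, $Z_I^0=\sum_j(\tilde Y_j-\theta n_j)$ satisfies
\[
|\E Z_I^0|\le\Gamma^{-1},\qquad \|Z_I^0\|^2\le n_I+\Gamma^{-1}+\Gamma^{-2}.
\]
Let $\mathcal B_I$ be the event that two tags coincide or that a flood in the report fails. There are at most $\Gamma^3$ floods, so $\PP(\mathcal B_I)\le2\Gamma^{-21}\le\Gamma^{-20}$. At node $i$, put $Z_I=\hat Y_I-\theta\hat n_I$. It equals $Z_I^0$ outside $\mathcal B_I$, and both are bounded in magnitude by $2\Gamma^5$. Consequently
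\[
|\E Z_I|\le2/\Gamma,\qquad\|Z_I\|^2\le n_I+2/\Gamma .
\]

\textbf{Step 3:} (Combining the blocks) The pairs $(Z_I,\ind_{\mathcal B_I})$ are independent, because they involve disjoint measurements, coins and channel slots. So $Z=\sum_IZ_I$ satisfies $\|Z\|^2\le n+2\eta+4\eta^2\le n+3\eta$, and the same bound holds for each $Z-Z_I$.

Put $K=\sum_In_I\ind_{\mathcal B_I}$ and $\hat n=\sum_I\hat n_I\ge n-K$. If $\hat n\ge1$, then $x_i(t)-\theta=Z/\hat n$ and $n^2/\hat n^2\le1+8K^3/n$. Indeed, the ratio is at most $1+6K/n$ when $K\le n/2$, and at most $n^2\le8K^3/n$ otherwise. If $\hat n=0$, then $K=n$ and the error is at most $A$. In all cases,
\begin{equation}\label{eq:ratio}
n^2(x_i(t)-\theta)^2\le Z^2+8Z^2K^3/n+A^2K^2 .
\end{equation}
By independence,
\[
\E[Z^2\ind_{\mathcal B_I}]\le2(2n+4\Gamma_I^{10})\Gamma_I^{-20}\le n\Gamma_I^{-6}.
\]
Minkowski's inequality in $L^3(Z^2d\PP)$ gives $(\E Z^2K^3)^{1/3}\le\sum_In_In^{1/3}\Gamma_I^{-2}\le n^{1/3}\eta$. Also $A\|K\|\le\sum_I\Gamma_I^{-9}\le\eta$. The expectation of \eqref{eq:ratio} is therefore at most $n+3\eta+8\eta^3+\eta^2\le n+1$, which proves the theorem.

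\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}
Write $\mathsf H^2(p,q)=\int(\sqrt p-\sqrt q)^2$, which is jointly convex and at most $2$. Write $J(f)=\int f'^2/f$ for Fisher information. We use two standard facts. The first is $\mathsf H^2(f(\cdot-x),f)\le x^2J(f)/4$. The second is Stam's inequality \cite{Sta}: for independent variables with finite Fisher information, $1/J(X+Y)\ge1/J(X)+1/J(Y)$.

Let $p_r^0$ be the conditional density of $\sum_{j>r}h_js_j+v$, and let $\psi(u)=1/(\pi(1+u^2))$. Define $q_r=(1-1/N)p_r^0+\psi/N$.

\textbf{Step 1:} (A telescoping bound) By Assumption 4 we may write $h_j=\beta_jg_j+(1-\beta_j)g_j'$, where all the variables on the right are independent of each other and of $s$. Here $\beta_j$ is Bernoulli with a fixed positive mean, and $g_j$ has a fixed squared-cosine density on an interval, so that $J(g_j)<\infty$. Put
\[
V_r=1+\sum_{j\ge r}\beta_js_j^2,\qquad V_{L+1}=1 .
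\]
Condition on $s$, $h_{r-1}$ and $(\beta_j,g_j')_{j>r}$. The variables defining $p_r$ and $p_r^0$ then differ by the shift $h_{r-1}s_{r-1}$. By Stam's inequality, their Fisher information is at most $C/V_{r+1}$. Convexity and the bound $\min\{1,h^2x\}\le(1+h^2)\min\{1,x\}$ give
\[
\E\,\mathsf H^2(p_r,p_r^0)\le C\,\E\min\Bigl\{1,\frac{s_{r-1}^2}{V_{r+1}}\Bigr\}
\le C\,\E\min\Bigl\{1,\frac{\beta_{r-1}s_{r-1}^2}{V_{r+1}}\Bigr\}
\le C\,\E\log\frac{V_{r-1}}{V_{r+1}} .
\]
The second step uses the independence of $\beta_{r-1}$ from $(s,V_{r+1})$, and the third uses $\min\{1,x\}\le2\log(1+x)$. The logarithms sum to at most $2\log V_1$, and $\E\log V_1\le\log(1+NP)$. Since $\mathsf H^2(p_r,q_r)\le\mathsf H^2(p_r,p_r^0)+2/N$, we obtain
\begin{equation}\label{eq:hell}
\sum_{r=2}^L\E\,\mathsf H^2(p_r,q_r)\le C\log N .
\end{equation}

\textbf{Step 2:} (Passing to relative entropy) For $x\ge0$,
\[
x\log x-x+1\le C(1+\log\max\{x,1\})(\sqrt x-1)^2,
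\]
because the ratio of the two sides has finite limits at $0$, $1$ and $\infty$. The Gaussian noise gives $p_r\le(2\pi)^{-1/2}$, so $p_r(u)/q_r(u)\le2N(1+u^2)$.

Write $D(p_r\|q_r)=\int[p_r\log(p_r/q_r)-p_r+q_r]$. Where $|u|\le N^3$ or $p_r\le q_r$, the integrand is at most $C\log N\,(\sqrt{p_r}-\sqrt{q_r})^2$. Elsewhere it is at most $p_r\log(2N(1+u^2))\le Cp_ru^2/N^3$. Since $\E\int u^2p_r\le CN^2$,
\[
\E\,D(p_r\|q_r)\le C\log N\;\E\,\mathsf H^2(p_r,q_r)+C/N .
\]
Summing over $r$ and using \eqref{eq:hell} completes the proof.

\section{Proof of Lemma~\ref{lem:overlap}}\label{app:overlap}
Call two pairs adjacent if they have the same first entry or the same second entry. This arranges them in the cycle
\[
(1,1),\ (1,0),\ (-1,0),\ (-1,-1),\ (0,-1),\ (0,1),
\]
along which $\phi$ alternates in sign. Put $\phi_j=\phi(a_j,b_j)$ and $W_j=(\Pi,a_{<j},b_{>j})$. For each pair $e$, let $p_j(e)=\PP\{(a_j,b_j)=e\mid W_j\}>0$. Define
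\[
\kappa_j=\frac{36}{\sum_e1/p_j(e)}\le1,\qquad Z_j=\frac{\kappa_j\phi_j}{6\,p_j(a_j,b_j)} .
\]
Then $|Z_j|\le6$. Summing over the pairs, and using the alternation of $\phi$, gives
\begin{equation}\label{eq:Z}
\E[Z_j\mid W_j,a_j]=\E[Z_j\mid W_j,b_j]=0,\qquad \E[Z_j\phi_j\mid W_j]=\E[Z_j^2\mid W_j]=\kappa_j .
\end{equation}

\textbf{Step 1:} (Orthogonality) Let $\mu$ be the uniform law on the six pairs. The conditional law of $b_j$ given $(\Pi,a,b_{>j})$ is proportional to
\[
\mu(a_j,b_j)\sum_{b_{<j}}g(b,\Pi)\prod_{k<j}\mu(a_k,b_k).
\]
This does not involve $a_{>j}$. By \eqref{eq:Z}, therefore, $\E[Z_j\mid\Pi,a,b_{>j}]=0$. So $Z_j$ is orthogonal to all functions of $\Pi$, and to $\phi_k$ and $Z_k$ for $k>j$. Symmetrically, $\E[Z_j\mid\Pi,a_{<j},b]=0$, so $Z_j$ is orthogonal to $\phi_k$ for $k<j$.

Put $\hat H=\E[H\mid\Pi]$ and $Z=\sum_j\xi_jZ_j$. We have shown that $\E Z\hat H=0$ and $\E ZH=\|Z\|^2=\sum_j\xi_j^2\E\kappa_j$. Also $\|H\|^2=\sum_j\xi_j^2$. Expanding $\|H-\hat H-Z\|^2\ge0$ gives
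\begin{equation}\label{eq:bessel}
\|\hat H\|^2\le\|H\|^2-\|Z\|^2=\sum_j\xi_j^2\,\E(1-\kappa_j).
\end{equation}

\textbf{Step 2:} (One coordinate) Put $\delta_j=\sum_e(p_j(e)-1/6)^2$. We claim that $1-\kappa_j\le144\delta_j$. This is immediate if some $p_j(e)<1/12$. Otherwise,
\[
1-\kappa_j\le\frac1{\kappa_j}-1=\sum_e\frac{(p_j(e)-1/6)^2}{p_j(e)}\le12\delta_j .
\]
Given either entry of $(a_j,b_j)$, the prior is uniform on two adjacent pairs. Pinsker's inequality therefore gives
\[
I(a_j;W_j\mid b_j)+I(b_j;W_j\mid a_j)\ge\frac12\,\E\sum_{e\sim e'}(p_j(e)-p_j(e'))^2\ge\frac12\,\E\delta_j .
\]
The sum is over the six edges of the cycle. The last step holds because the smallest nonzero Laplacian eigenvalue of this cycle is $1$.

\textbf{Step 3:} (Summation) The coordinates are independent, so $I(a_j;W_j\mid b_j)\le I(a_j;\Pi\mid a_{<j},b)$. By the chain rule, these terms sum to at most $I(a;\Pi\mid b)\le I(a,b;\Pi)$. The terms $I(b_j;W_j\mid a_j)$ are handled in the same way, in reverse order. Thus $\sum_j\E\delta_j\le4I(a,b;\Pi)$, and \eqref{eq:bessel} yields the lemma.

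\section{Proof of Proposition~\ref{prop:network}}\label{app:network}
\textbf{Step 1:} (Cutting the chains) Let $\mathcal T$ be the set of active slots in $(t_0,t_0+\tau]$, so that $|\mathcal T|\le\tau/B$. For each $\gamma$ and each $t\in\mathcal T$, apply Lemma~\ref{lem:chain} to the signals of chain $\gamma$ in slot $t$. By averaging over positions, we can choose indices $r_\gamma\in\{2,\dots,L\}$, not depending on $t$, whose densities $p_{\gamma,t}$ and $q_{\gamma,t}$ satisfy
\begin{equation}\label{eq:K}
\sum_\gamma\sum_{t\in\mathcal T}\E\,D(p_{\gamma,t}\|q_{\gamma,t})\le K:=\frac{Cm\tau\log^2N}{LB}.
\end{equation}
Let $\Pi$ collect the receptions of the nodes $(\gamma,r_\gamma)$ in the slots of $\mathcal T$. Let $U$ consist of $U_0$, the seed, and all gains and noises except those at these receivers in these slots. Gains are included for all ordered pairs of nodes, linked or not, so $U$ is independent of $(X,\omega)$. Put $\mathcal S=\sigma(U,\Pi)$ and
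\[
\Xi_\gamma=\bigl(X_j\ind\{\omega_j\text{ is a prefix of }\gamma\}\bigr)_{j\le n}.
\]

Everything that happens up to slot $t_0$ is determined by $U$. Induction on $t\le t_0+\tau$ shows that the history of a node through slot $t$ is a function of
\begin{itemize}
\item $(U,\Pi_{\le t})$, for the sink, the spare nodes, and the nodes $(\gamma,r)$ with $r\ge r_\gamma$;
\item $(U,\Pi_{\le t},X_j)$, for the nodes of group $j$;
\item $(U,\Pi_{\le t},\Xi_\gamma)$, for the nodes $(\gamma,r)$ with $r<r_\gamma$.
\end{itemize}
The same holds for its signal in slot $t$, with $\Pi_{<t}$ in place of $\Pi_{\le t}$.

To check the induction step, note that a node of the first kind other than $(\gamma,r_\gamma)$ hears only nodes of the first kind. The receptions of $(\gamma,r_\gamma)$ are recorded in $\Pi$ or $U$. A group node hears only the sink. A node of the third kind hears only its own chain, the sink, and groups whose address is a prefix of $\gamma$. Finally, the only in-neighbor sets that depend on $\omega$ are those of the nodes $(\gamma,1)$. Each is determined by $\Xi_\gamma$, since $X_j\ne0$ almost surely.

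In particular, the sink's output is $\mathcal S$-measurable. The channel variables omitted from $U$ are fresh in each slot and independent across receivers. So the density of $\Pi$ given $(U,X,\omega)$ is
\begin{equation}\label{eq:product}
\prod_\gamma\prod_{t\in\mathcal T}p_{\gamma,t}(\Pi_{\gamma,t})=\prod_\gamma f_\gamma(\Xi_\gamma,U,\Pi)
\end{equation}
for some positive functions $f_\gamma$. Each $q_{\gamma,t}$ depends only on $(U,\Pi_{<t})$. The corresponding product of the $q_{\gamma,t}$ is thus a probability density for $\Pi$ that depends only on $U$. Mutual information is at most the expected divergence from any such density. The chain rule and \eqref{eq:K} give
\begin{equation}\label{eq:info}
I(X,\omega;\Pi\mid U)\le K .
\end{equation}

\textbf{Step 2:} (Comparing adjacent depths) Put $S_k=\sum_{j:|\omega_j|=k}X_j$, and fix $1\le k\le d$. Call $j$ \emph{open} if $|\omega_j|\in\{k-1,k\}$. For open $j$, let $\omega_j'$ be the prefix of $\omega_j$ of length $k-1$. Let $U_k$ consist of $U$, the set of open indices, $(\omega_j',|X_j|)$ for open $j$, and $(\omega_j,X_j)$ for all other $j$. For open $j$, define
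\[
a_j=\operatorname{sgn}(X_j)\ind\{\omega_j\ne\omega_j'1\},\qquad b_j=\operatorname{sgn}(X_j)\ind\{\omega_j\ne\omega_j'0\}.
\]
Given $U_k$, the address $\omega_j$ is uniform on $\{\omega_j',\omega_j'0,\omega_j'1\}$, and the sign is independent of it and uniform. So the $(a_j,b_j)$ are conditionally independent and uniform on the six pairs. Moreover,
\[
S_k-S_{k-1}=\sum_{j\text{ open}}|X_j|\,\phi(a_j,b_j).
\]
If the $k$-th digit of $\gamma$ is $0$, then $\Xi_\gamma$ is a function of $(U_k,a)$. If it is $1$, then $\Xi_\gamma$ is a function of $(U_k,b)$. Hence, given $U_k$, the density \eqref{eq:product} has the form required in Lemma~\ref{lem:overlap}. Since $U_k$ contains $U$ and is a function of $(U,X,\omega)$, \eqref{eq:info} implies $I(a,b;\Pi\mid U_k)\le K$.

Apply Lemma~\ref{lem:overlap} conditionally on $U_k$, with $\xi_j=|X_j|\ind\{X_j^2\le8\log N\}$, and average over $U_k$. The omitted terms are orthogonal, and their sum has second moment at most $n\E[X_1^2\ind\{X_1^2>8\log N\}]\le Cn/N^2$. Since $\mathcal S\subseteq\sigma(U_k,\Pi)$, we get
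\begin{equation}\label{eq:depth}
\|\E[S_k-S_{k-1}\mid\mathcal S]\|^2\le C(K\log N+n/N^2).
\end{equation}

\textbf{Step 3:} (Conclusion) We have
\[
S=(d+1)S_0+\sum_{k=1}^d(d+1-k)(S_k-S_{k-1}),\qquad\|S_0\|^2=\frac n{2m-1}.
\]
By the triangle inequality and \eqref{eq:depth},
\[
\|\E[S\mid\mathcal S]\|^2\le Cd^2n/m+Cd^4(K\log N+n/N^2).
\]
Since $N\ge m=2^d$, we have $d^4/N^2\le Cd^2/m$. This proves \eqref{eq:network}.

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\textbf{Step 1:} (Reduction to Fisher information) We use the van Trees argument \cite{GL}. Fix a protocol, a node, and a law on graph sequences that does not depend on $\theta$. Let $x$ be the node's output at time $t$, clipped to $[-A,A]$; clipping does not increase the error. Put
\[
W=\sum_{s\le t}\sum_{j\le M}(y_j(s)-\theta).
\]
Suppose that for each $\theta$ there is a $\sigma$-field $\mathcal S$ that determines $x$ and satisfies $\|\E_\theta[W\mid\mathcal S]\|^2\le J$.

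Take the prior $\varpi(\theta)=A^{-1}\cos^2(\pi\theta/(2A))$, whose Fisher information is $\pi^2/A^2$. Only the Gaussian measurements have a law that depends on $\theta$, so $\frac{d}{d\theta}\E_\theta x=\E_\theta[(x-\theta)W]$. Integration by parts, followed by the Cauchy--Schwarz inequality for each $\theta$, gives
\[
1=\int\E_\theta\bigl[(x-\theta)(W+\varpi'/\varpi)\bigr]\varpi\,d\theta
\le\int\sqrt{\E_\theta(x-\theta)^2}\,\sqrt{J+(\varpi'/\varpi)^2}\;\varpi\,d\theta .
\]
Therefore $\sup_\theta\E_\theta(x-\theta)^2\ge(J+\pi^2/A^2)^{-1}$. The worst graph sequence does at least as badly as the random one.

Put $z=T_0/\tau$. It remains to obtain $J\le M(t-\tau)+CM\tau z^{-1/5}$. If $z<16$, the trivial value $J=Mt$ suffices, with $C=2$. So assume that $z\ge16$.

\textbf{Step 2:} (Choice of the network) Since $\tau\ge B$, we have $16\le z\le N^2/\log^3N$. This forces $N\ge13$, so that $\log^3N\ge16$ and $z\le N^2/16$. Let $m=2^d$ be the largest power of two not exceeding $z^{1/4}$. Then $m\ge2$ and $4m^2\le N$. Put $L=\lfloor N/m^2\rfloor-1$, so that $L\ge N/(2m^2)\ge2$.

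The backbone has $mL+1\le N/m$ nodes. Fill it with nodes that have no sensor, as far as possible. It then contains at most $\max\{N/m-(N-M),0\}\le M/m$ sensors. Make each of the other $n\ge M-M/m$ sensors a group by itself, and put $t_0=t-\tau$. The node in Step 1 is the sink.

\textbf{Step 3:} (The information bound) Fix $\theta$. For a sensor $j$ that forms a group, let $X_j=\tau^{-1/2}\sum_{t_0<s\le t}w_j(s)$. Let $U_0$ consist of the residuals $w_j(s)-X_j/\sqrt\tau$ for these $j$ and $s$, together with all other measurement noises. Because the noises are Gaussian, $U_0$ is independent of $X$. Thus Proposition~\ref{prop:network} applies.

We have $W=W_0+\sqrt\tau S$, where $W_0$ is a function of $U_0$ with variance $Mt-n\tau$. Also $\E[W_0\E[S\mid\mathcal S]]=\E[W_0S]=0$. Hence
\begin{align*}
\|\E_\theta[W\mid\mathcal S]\|^2&=M(t-\tau)+(M-n)\tau+\tau\|\E[S\mid\mathcal S]\|^2\\
&\le M(t-\tau)+CM\tau\Bigl(\frac{d^2}m+\frac{d^4m^3}z\Bigr).
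\end{align*}
Since $z^{1/4}/2<m\le z^{1/4}$, the last parenthesis is at most $2d^4/m\le Cz^{-1/5}$. This completes the proof.

\section{Proof of Proposition~\ref{prop:blind}}\label{app:blind}
Stage $k\ge1$ occupies the slots in $(t_k,t_{k+1}]$, where $t_1=0$ and $t_{k+1}=t_k+8k^8$. At its start, each sensor forms a word, padded to $8k$ bits, from
\begin{itemize}
\item a leading $1$ and a tag of $k$ random bits;
\item the number $n_j$ of its measurements so far, capped at $2^k$;
\item their sum, clipped to $[-2^k,2^k]$ and rounded without bias to a point $\tilde Y_j$ of $2^{-k}\mathbb Z$.
\end{itemize}
The network lists $k$ words, using floods with $(\alpha,\zeta,F)=(k^2,k,k^6)$. For $t_{k+1}\le t<t_{k+2}$, each node outputs the ratio of the decoded totals, clipped to $[-k,k]$. It outputs $0$ if the decoded count vanishes or if $t<t_2$.

Fix the network and $\theta$, and let $k\to\infty$. Eventually $k\ge\max\{M,|\theta|\}$, the cap on the counts is inactive, and Lemma~\ref{lem:flood} applies with $\mu$ of order $k^2$. The probability of a failed flood or a repeated tag is then exponentially small in $k$. Outside this event, the error is at most $|Z|/n(t_k)$, where $Z=\sum_j(\tilde Y_j-\theta n_j)$.

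The clipping bias and the rounding variance are also exponentially small. As in Step 2 of Appendix~\ref{app:upper}, this gives $\|Z\|^2\le n(t_k)+o(1)$. The error never exceeds $2k$, and $n(t_k)$ is of order $k^9$. So the mean square error is at most $(1+o(1))/n(t_k)$. Finally, $n(t)-n(t_k)=O(k^8)$, and hence $n(t)/n(t_k)\to1$.

\section{Proof of Theorem~\ref{thm:avg}}\label{app:avg}
\textbf{Step 1:} (Upper bound) Put $r=\min\{N,\lceil4/\epsilon^2\rceil\}$ and $\lambda=C\log(NB/\epsilon)$. Each node forms a word of $O(\lambda)$ bits. It consists of a leading $1$, then a random tag of $\lceil\lambda\rceil$ bits, then $z_i$ rounded to within $\epsilon/4$. The network lists the $r$ largest words. Each node outputs the mean of the listed values, clipped to $[-1,1]$.

By Lemma~\ref{lem:flood}, this takes at most $CrNB\lambda^4$ slots. If the constant in $\lambda$ is large, a failed flood or a repeated tag has probability at most $\epsilon^2/16$. The $r$ nodes with the largest tags, with ties broken at random, form a uniform sample without replacement. Their mean has root mean square error at most $\epsilon/2$. The total mean square error is thus at most $(3\epsilon/4)^2+4\epsilon^2/16<\epsilon^2$.

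\textbf{Step 2:} (Lower bound) Fix a constant $d$ so large that the first term on the right of \eqref{eq:network} is at most $n/4$. Put
\[
L=\Bigl\lfloor\frac N{4m}\Bigr\rfloor,\qquad n=\min\Bigl\{\Bigl\lfloor\frac N2\Bigr\rfloor,\Bigl\lfloor\frac1{64\epsilon^2}\Bigr\rfloor\Bigr\},\qquad g=\Bigl\lfloor\frac N{2n}\Bigr\rfloor\ge\frac N{4n}.
\]
For $N\ge C$, we have $L\ge2$, and there is room for the backbone and for $n$ groups of $g$ nodes. Give all nodes of group $j$ the same uniform sign $X_j$, and give every other node the value $0$. The average is then $gS/N$.

Apply Proposition~\ref{prop:network} with $t_0=0$ and $\tau=t$. If $t\le cnNB/\log^3N$, then $\|\E[S\mid\mathcal S]\|^2\le n/2$. The sink's mean square error, averaged over $X$ and $\omega$, is then at least
\[
\frac{g^2}{N^2}\bigl(\|S\|^2-\|\E[S\mid\mathcal S]\|^2\bigr)\ge\frac1{32n}\ge2\epsilon^2 .
\]
So the accuracy requirement fails for some input and some graph sequence. Since $n\ge c\min\{N,\epsilon^{-2}\}$, the lower bound follows. When $B=1$, every slot uses the same graph $G(\omega)$.

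\end{document}
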